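\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathds{1}}

\title{Multidimensional two-component Gaussian mixtures detection:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent vectors of $\R^d$ and test the standard Gaussian density $\phi_d$ against the mixtures $(1-\varepsilon)\phi_d+\varepsilon\phi_d(\cdot-\mu)$ with bounded $\mu$. The main theorem of Laurent, Marteau and Maugis-Rabusseau places the detection boundary for $\varepsilon\mu$ at $d^{1/4}/\sqrt n$ in $l_2$-norm and at $\sqrt{\ln(d)/n}$ in $l_\infty$-norm. We give a short, self-contained proof that treats the two norms together. The lower bounds come from the convexity of the exponential, used twice. The upper bounds come from Chebyshev's inequality applied to one projection of the empirical mean. The constants are explicit, and the whole range $\alpha+\beta<1$ of error probabilities is covered.
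\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors of $\R^d$ with common density $f$, and let $\phi_d$ be the density of $\N_d(0_d,I_d)$. For $p\in\{2,\infty\}$ and $M>0$, we study the problem
\[
H_0: f=\phi_d \qquad\text{against}\qquad H_1: f\in\F_p[M],
\]
where
\[
\F_p[M]=\left\{f_{(\varepsilon,\mu)}=(1-\varepsilon)\phi_d+\varepsilon\phi_d(\cdot-\mu);\ \varepsilon\in\,]0,1[,\ \mu\in\R^d,\ \|\mu\|_p\le M\right\}.
\]
Under $H_1$, each observation is shifted by $\mu$ with probability $\varepsilon$. The question is how large the mean $\varepsilon\mu$ must be for this contamination to be detected.

For $d=1$, detection boundaries go back to \cite{Ingster} and \cite{DJ}, and a non-asymptotic study with unknown means is given in \cite{LMM16}. In high dimension, \cite{VAC} consider mixtures whose means differ by a sparse vector. The problem above was addressed by \cite{LMM}. Theorem numbers and comparisons below refer to the arXiv version of that paper, and our purpose is to give a simpler proof of its Theorem~1. To state the result for both norms at once, set
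\[
s_2=d^{1/4},\qquad s_\infty=\sqrt{\ln d},\qquad
\F_p[\rho,M]=\left\{f_{(\varepsilon,\mu)}\in\F_p[M];\ \varepsilon\|\mu\|_p>\rho\right\}.
\]
Throughout, $n\ge1$ and $d\ge 1$ are arbitrary, except that $d\ge2$ when $p=\infty$.

\begin{thm}\label{thm:main}
Let $p\in\{2,\infty\}$, $M>0$ and $\alpha,\beta\in\,]0,1[$. Define
\[
\C_+=\frac{5+M}{\sqrt{\min(\alpha,\beta)}},\qquad
\C_-=\frac{(1-\alpha-\beta)\,M}{\sqrt{e^{M^2}-1}},\qquad
\rho_\pm=\C_\pm\frac{s_p}{\sqrt n}.
\]
\begin{enumerate}
\item[(i)] There is a level-$\alpha$ test $\tilde\Psi_{\alpha,p}$ such that
\[
\sup_{f\in\F_p[\rho_+,M]}\P_f(\tilde\Psi_{\alpha,p}=0)\le\beta .
\]
\item[(ii)] If $\alpha+\beta<1$ and $\F_p[\rho_-,M]$ is not empty, then
\[
\inf_{\Psi_\alpha}\ \sup_{f\in\F_p[\rho_-,M]}\P_f(\Psi_\alpha=0)>\beta,
\]
where $\Psi_\alpha$ ranges over the tests of level $\alpha$.
\end{enumerate}
\end{thm}

The two provisos in (ii), and the condition $d\ge2$ for $p=\infty$, are implicit in the original statement. None of them can be dropped (see Section~\ref{s:disc}).

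The original proof has four separate parts. The $l_2$ lower bound uses a Taylor expansion, Hoeffding's inequality and an integration of tails, and requires $\alpha+\beta<0.29$. The $l_\infty$ lower bound is a second computation. The $l_2$ upper bound conditions on the number of shifted observations and invokes deviation inequalities for central and noncentral chi-squared variables. The $l_\infty$ upper bound rests on a multiple test built on order statistics; it is obtained with an extra factor $\sqrt{\ln\ln n}$ and under a condition linking $n$, $d$ and $M$. We replace these parts by one argument for the lower bounds and one for the upper bounds. Neither relies on an outside lemma, and the restrictions and the extra factor disappear.

Several ingredients are borrowed. The second moment method is classical \citep{Baraud,IS}. The two priors and the test for $p=2$ are those of \cite{LMM}. For a pure Gaussian shift, it is known that the lower bound is governed by an exponential moment of the overlap of two independent directions, see \cite{ABDL} and, closest to our formulation, Proposition~2.1 of \cite{APV}. It is also known that a variance bound suffices to analyse the chi-squared test in that model \citep[Appendix~C]{DKS}. What we add are two reductions for mixtures. Convexity bounds the second moment of the mixture by the same kind of exponential moment as for a pure shift. A projection confines the effect of the random contamination to one real variable, of which only the mean and the variance are needed.

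Sections~\ref{s:lb} and~\ref{s:ub} state the lower and upper bounds and deduce Theorem~\ref{thm:main} from them. Section~\ref{s:disc} comments on the assumptions. The proofs are in Sections~\ref{s:plb} and~\ref{s:pub}.

We write $\P_f$ for the law of the sample when the density is $f$, and $\P_0$, $\E_0$ for probability and expectation under $H_0$. A test $\Psi$ is a measurable $\{0,1\}$-valued function of the sample, the value $1$ meaning rejection. It has level $\alpha$ if $\P_0(\Psi=1)\le\alpha$. The canonical basis of $\R^d$ is $(e_1,\dots,e_d)$.

\section{Lower bounds}\label{s:lb}

The next result applies to every fixed proportion $\varepsilon$ and every fixed size $r$ of the shift. Only the direction of $\mu$ is unknown.

\begin{thm}\label{thm:lb}
Let $p\in\{2,\infty\}$, $\varepsilon\in\,]0,1[$ and $r>0$ be such that
\[
\theta:=\frac{n\varepsilon^2(e^{r^2}-1)}{s_p^2}\le1 .
\]
Then every level-$\alpha$ test $\Psi_\alpha$ satisfies
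\[
\sup_{\|\mu\|_p=r}\P_{f_{(\varepsilon,\mu)}}(\Psi_\alpha=0)\ge1-\alpha-\frac{\sqrt{3\theta}}{2}.
\]
\end{thm}

Part (ii) of Theorem~\ref{thm:main} follows. Indeed, $\F_p[\rho_-,M]$ is not empty exactly when $\rho_-<M$. It then contains every $f_{(\varepsilon,\mu)}$ with $\|\mu\|_p=M$ and $\rho_-/M<\varepsilon<1$. Take $r=M$ and let $\varepsilon$ decrease to $\rho_-/M$. Then $\theta$ tends to $(1-\alpha-\beta)^2<1$, so the left-hand side of (ii) is at least
\[
1-\alpha-\frac{\sqrt3}{2}(1-\alpha-\beta)>\beta .
\]

\section{Upper bounds}\label{s:ub}

For both norms, we reject $H_0$ when the empirical mean is large. Let $q_{\alpha,p}$ be the $(1-\alpha)$-quantile of $\|G\|_p^2$, where $G\sim\N_d(0_d,I_d)$, and put
\[
Y=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad
\tilde\Psi_{\alpha,p}=\un_{\{\|Y\|_p^2>q_{\alpha,p}\}} .
\]
This test has level $\alpha$, because $Y\sim\N_d(0_d,I_d)$ under $H_0$. It does not depend on $\beta$ or $M$.

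\begin{thm}\label{thm:ub}
Let $p\in\{2,\infty\}$, $\alpha,\beta\in\,]0,1[$ and $\gamma=\min(\alpha,\beta)$. If $f=f_{(\varepsilon,\mu)}\in\F_p[M]$ satisfies
\begin{equation}\label{eq:sep}
\sqrt n\,\varepsilon\|\mu\|_p>(5+M)\frac{s_p}{\sqrt\gamma},
\end{equation}
then $\P_f(\tilde\Psi_{\alpha,p}=0)\le\beta$.
\end{thm}

Condition \eqref{eq:sep} reads $\varepsilon\|\mu\|_p>\rho_+$, so this gives part (i) of Theorem~\ref{thm:main}.

\section{Discussion}\label{s:disc}

The provisos of Theorem~\ref{thm:main} exclude only cases in which the statement is false or void.
\begin{itemize}
\item Consider the two-sided test of size $\alpha$ based on the first coordinate of $X_1$. Shifting a centered Gaussian variable lowers the probability of a centered interval, so this test has second kind error at most $1-\alpha$ against every mixture. Hence no lower bound holds when $\alpha+\beta\ge1$.
\item Since $\varepsilon\|\mu\|_p<M$ on $\F_p[M]$, the alternative in (ii) becomes empty when $d$ grows with $n$ fixed, whatever positive constant $\C_-$ is chosen.
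\item If $d=1$, then $s_\infty=0$. When $\alpha+\beta<1$, assertion (i) then fails for $p=\infty$, as one sees by letting $\varepsilon\to0$. The two norms coincide in this dimension, and the case $p=2$ gives the correct rate $1/\sqrt n$.
\end{itemize}

We have not optimized the constants. In particular, the simplicity of Chebyshev's inequality is paid for by a polynomial dependence of $\C_+$ on $1/\alpha$. The order statistics tests of \cite{LMM} play no role here, and we make no claim about their power.

\section{Proof of Theorem~\ref{thm:lb}}\label{s:plb}

Let $U$ be uniform on $\{-d^{-1/2},d^{-1/2}\}^d$ if $p=2$, and uniform on $\{e_1,\dots,e_d\}$ if $p=\infty$. In both cases $\|U\|_p=\|U\|_2=1$. Let $U'$ be an independent copy of $U$, and set $T=\langle U,U'\rangle\in[-1,1]$. The dimension enters only through the bound
\begin{equation}\label{eq:overlap}
\E\, e^{s_p^2|T|}\le4 .
\end{equation}
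For $p=2$, the variable $\sqrt d\,T$ is a sum of $d$ independent symmetric signs divided by $\sqrt d$. Since $e^{|x|}\le2\cosh x$ and $\cosh x\le e^{x^2/2}$, the expectation is at most $2\cosh(d^{-1/2})^d\le2\sqrt e<4$. For $p=\infty$, $T$ is a Bernoulli variable with parameter $1/d$, and the expectation equals $2-1/d$.

The likelihood ratio of one observation is
\[
\ell_\mu(x)=\frac{f_{(\varepsilon,\mu)}(x)}{\phi_d(x)}=1+\varepsilon\left(e^{\langle\mu,x\rangle-\|\mu\|_2^2/2}-1\right).
\]
From $\E_0\,e^{\langle v,X_1\rangle}=e^{\|v\|_2^2/2}$, we get $\E_0[\ell_\mu(X_1)\ell_\nu(X_1)]=1+\varepsilon^2(e^{\langle\mu,\nu\rangle}-1)$. Let $L=\E_U\prod_{i=1}^n\ell_{rU}(X_i)$, where $\E_U$ averages over $U$ only. Then $\E_0L=1$, and
\begin{align*}
\E_0L^2=\E\left[\left(1+\varepsilon^2(e^{r^2T}-1)\right)^n\right]
&\le\E\exp\left(n\varepsilon^2(e^{r^2|T|}-1)\right)\\
&\le\E\exp\left(\theta s_p^2|T|\right)\\
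&\le1+\theta\left(\E\,e^{s_p^2|T|}-1\right)\le1+3\theta .
\end{align*}
The first inequality uses $T\le|T|$ and $0\le1+x\le e^x$ for $x\ge-1$. The next two are the convexity inequality
\[
e^{tz}-1\le t(e^z-1),\qquad t\in[0,1],\ z\in\R,
\]
applied with $(t,z)=(|T|,r^2)$ and then with $(t,z)=(\theta,s_p^2|T|)$. The last one is \eqref{eq:overlap}.

Thus $\operatorname{Var}_0(L)\le3\theta$, while $\operatorname{Var}_0(\Psi_\alpha)\le1/4$. By the Cauchy--Schwarz inequality,
\[
\E_U\,\P_{f_{(\varepsilon,rU)}}(\Psi_\alpha=1)=\E_0[L\Psi_\alpha]
=\E_0\Psi_\alpha+\operatorname{Cov}_0(L,\Psi_\alpha)\le\alpha+\frac{\sqrt{3\theta}}2 .
\]
At least one value $\mu$ of $rU$ therefore gives power at most $\alpha+\sqrt{3\theta}/2$, and $\|\mu\|_p=r$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:ub}}\label{s:pub}

Under $\P_f$, we can write $Y=G+S\mu/\sqrt n$, where $G\sim\N_d(0_d,I_d)$ and $S$ is an independent binomial variable with parameters $(n,\varepsilon)$. Choose a Euclidean unit vector $u$ with $\langle u,\mu\rangle=\|\mu\|_p$. For $p=2$, take $u=\mu/\|\mu\|_2$. For $p=\infty$, take $u=\pm e_j$, where $j$ maximizes $|\mu_j|$. The real variable $W=\langle u,Y\rangle$ satisfies
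\[
\E W=\sqrt n\,\varepsilon\|\mu\|_p,\qquad
\operatorname{Var}(W)=1+\varepsilon(1-\varepsilon)\|\mu\|_p^2\le(1+M/2)^2 .
\]
By Chebyshev's inequality, \eqref{eq:sep} and $s_p^2\ge1/2$, we have with probability at least $1-\beta/2$
\begin{equation}\label{eq:W}
W\ge\E W-(1+M/2)\sqrt{2/\beta}\ge \E W-(2+M)\frac{s_p}{\sqrt\gamma}>\frac{3s_p}{\sqrt\gamma}.
\end{equation}

\medskip\noindent\emph{Case $p=\infty$.} The union bound $\P(\|G\|_\infty>t)\le2de^{-t^2/2}$ gives $q_{\alpha,\infty}\le2\ln(2d/\alpha)$. As $d\ge2$, on the event \eqref{eq:W},
\[
\|Y\|_\infty^2\ge W^2>\frac{9\ln d}{\gamma}\ge4\ln d+\frac2\alpha\ge2\ln(2d/\alpha)\ge q_{\alpha,\infty},
\]
and the test rejects.

\medskip\noindent\emph{Case $p=2$.} The vectors $Y$ and $G$ have the same projection on $u^\perp$. Hence $\|Y\|_2^2=W^2+R$, where $R$ is a central chi-squared variable with $d-1$ degrees of freedom ($R=0$ if $d=1$). A chi-squared variable with $k$ degrees of freedom has mean $k$ and variance $2k$. Chebyshev's inequality thus shows that $q_{\alpha,2}\le d+\sqrt{2d/\alpha}$, and that $R\ge d-1-2\sqrt{d/\beta}$ with probability at least $1-\beta/2$. This event and \eqref{eq:W} hold together with probability at least $1-\beta$. On their intersection,
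\[
\|Y\|_2^2>\frac{9\sqrt d}{\gamma}+d-1-2\sqrt{d/\beta}\ge d+\frac{6\sqrt d}{\gamma}\ge q_{\alpha,2},
\]
and the test rejects. \hfill$\Box$

\end{document}
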